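\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Digital Options and Smile Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the tail-wing formulae of Benaim and
Friz. A call is squeezed between two digital options, with log-strikes $k$ and
$k+1$, whose Black-Scholes prices can be inverted exactly. The two resulting
bounds on implied volatility are asymptotically equal, so there is no error
term to estimate. From the theory of regular variation we use only the
definition.
\end{abstract}

\section{Introduction}

Let $X$ be a risk-neutral log-return, so that $\mathbb{E}[e^{X}]=1$. Its
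distribution function is $F$, its right tail is $\bar F=1-F$, and its density,
when there is one, is $f$. Calls and puts with log-strike $k$ have the prices
\[
c(k)=\mathbb{E}(e^{X}-e^{k})^{+},\qquad p(k)=\mathbb{E}(e^{k}-e^{X})^{+}.
\]
The implied volatility $V(k)$ solves $c_{BS}(k,V(k))=c(k)$, where
\[
c_{BS}(k,\sigma)=\Phi(d_{1})-e^{k}\Phi(d_{2}),\qquad
d_{1,2}=d_{1,2}(k,\sigma)=-k/\sigma\pm\sigma/2,
\]
and $\Phi$ is the standard normal distribution function. The symbol $R_\alpha$
stands for regular variation of index $\alpha$ (Definition \ref{RV}), and
$g\sim h$ for $g/h\to1$. Limits are taken as $k\to\infty$ unless stated
otherwise. Lee's moment formula \cite{Lee} expresses $\limsup V(k)^2/k$ through
the function
\[
\psi[x]=2-4\left(\sqrt{x^{2}+x}-x\right),\qquad x\geq0.
\]
Our aim is a simpler proof of the following refinement, due to Benaim and Friz
\cite{BF}.

\begin{theorem}[Right-tail-wing formula]\label{Right}
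Let $\alpha>0$ and suppose that
\begin{equation}
\mathbb{E}[e^{(1+\epsilon)X}]<\infty\quad\text{for some }\epsilon>0. \tag{IR}
\end{equation}
Then each of the following statements implies the next:
\begin{gather}
-\log f(k)\in R_{\alpha}; \tag{i}\\
-\log\bar F(k)\in R_{\alpha}; \tag{ii}\\
-\log c(k)\in R_{\alpha}; \tag{iii}\\
V(k)^{2}/k\sim\psi[-\log c(k)/k]. \tag{iv}
\end{gather}
Under (ii) one has $-\log c(k)\sim-k-\log\bar F(k)$ and
\begin{equation}
V(k)^{2}/k\sim\psi[-1-\log\bar F(k)/k]. \tag{iv$'$}
\end{equation}
Under (i) one has $-\log f\sim-\log\bar F$ and
\begin{equation}
V(k)^{2}/k\sim\psi[-1-\log f(k)/k]. \tag{iv$''$}
\end{equation}
Lastly, let $u$ be $f$, $\bar F$ or $c$, under (i), (ii) or (iii) respectively.
If $-\log u(k)/k\to\infty$, then $V^2$ is sublinear, with
\begin{equation}
V(k)^{2}/k\sim\frac{1}{-2\log u(k)/k}. \tag{v}
\end{equation}
\end{theorem}

As in \cite{BF}, formula (v) is the limiting case of (iv), (iv$'$) and
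(iv$''$). Remark \ref{Free} and Section \ref{Stairs} show how much of it
survives without regular variation. We also prove the companion result of
\cite{BF} for small strikes.

\begin{theorem}[Left-tail-wing formula]\label{Left}
Let $\alpha>0$ and suppose that
\begin{equation}
\mathbb{E}[e^{-\epsilon X}]<\infty\quad\text{for some }\epsilon>0. \tag{IL}
\end{equation}
Then each of the following statements implies the next:
\begin{gather}
-\log f(-k)\in R_{\alpha}; \tag{i}\\
-\log F(-k)\in R_{\alpha}; \tag{ii}\\
-\log p(-k)\in R_{\alpha}; \tag{iii}\\
V(-k)^{2}/k\sim\psi[-1-\log p(-k)/k]. \tag{iv}
\end{gather}
Under (ii) one has $-\log p(-k)\sim k-\log F(-k)$ and
\begin{equation}
V(-k)^{2}/k\sim\psi[-\log F(-k)/k]. \tag{iv$'$}
\end{equation}
Under (i) one has $-\log f(-k)\sim-\log F(-k)$ and
\begin{equation}
V(-k)^{2}/k\sim\psi[-\log f(-k)/k]. \tag{iv$''$}
\end{equation}
Lastly, let $u$ be $f$, $F$ or $p$, under (i), (ii) or (iii) respectively.
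If $-\log u(-k)/k\to\infty$, then $V(-k)^2$ is sublinear, with
\begin{equation}
V(-k)^{2}/k\sim\frac{1}{-2\log u(-k)/k}. \tag{v}
\end{equation}
\end{theorem}

The main obstacle is the step from prices to volatilities, because the two
terms of $c_{BS}$ may cancel to leading order. The appendix of \cite{BF}
controls their difference by second-order bounds on $\Phi$ and a priori bounds
on $V$. The shortest later argument known to us, that of Tehranchi \cite{T},
meets the cancellation again in a difference of two normal quantiles. We avoid
it by using
\begin{equation}\label{squeeze}
\tfrac12\,\Phi\big(d_{1}(k+1,\sigma)\big)\leq c_{BS}(k,\sigma)
\leq\Phi\big(d_{1}(k,\sigma)\big).
\end{equation}
Each side is a single term which can be solved for $\sigma$, and formula (iv)
is insensitive both to the factor $\frac12$ and to the shift from $k$ to $k+1$.
The other steps rest on Bingham's lemma, which \cite{BF} quotes from
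\cite{BGT}. We prove the case we need directly. Thus no result from the
references is assumed; Section \ref{Disc} records which ideas come from them.

\section{Elements of Regular Variation}

\begin{definition}\label{RV}
A measurable function $g$, finite and positive for large arguments, belongs to
$R_{\alpha}$ if $g(tk)/g(k)\to t^{\alpha}$ for every $t>0$.
\end{definition}

A measurable function asymptotic to a member of $R_\alpha$ is clearly in
$R_\alpha$. The next statement is \cite[Theorem 4.12.10]{BGT} for exponentially
small tails.

\begin{lemma}[Bingham's lemma]\label{Bingham}
Let $g\in R_{\alpha}$ with $\alpha>0$, and suppose that
$I(k):=\int_{k}^{\infty}e^{-g(x)}dx=O(e^{-\epsilon k})$ for some $\epsilon>0$.
Then $-\log I\sim g$.
\end{lemma}

\begin{proof}
Fix $\lambda\in(1,2)$ and put
\[
A_{k}=\{x\in[k,\lambda k]:g(x)\leq\lambda^{\alpha}g(k)\},\qquad
B_{k}=\{x\in[k,4k]:g(x)<g(k)\}.
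\]
Substituting $x=tk$ and using bounded convergence, we find that their Lebesgue
measures satisfy $|A_{k}|\sim(\lambda-1)k$ and $|B_{k}|=o(k)$. Let $k$ be
large. Integration over $A_k$ gives
\[
I(k)\geq e^{-\lambda^{\alpha}g(k)},
\]
and so $k=O(g(k))$ by the assumption on $I$.

For every $y\in[k,2k]$ we have $A_{y}\subset[k,4k]$ and $|A_{y}|>|B_{k}|$. Any
$x\in A_{y}\setminus B_{k}$ then shows that
$g(k)\leq g(x)\leq\lambda^{\alpha}g(y)$. Moreover
$g(2x)-g(x)\sim(2^{\alpha}-1)g(x)\to\infty$ as $x\to\infty$, whence
$I(2k)=2\int_{k}^{\infty}e^{-g(2x)}dx\leq I(k)/2$. Therefore
\[
I(k)\leq2\int_{k}^{2k}e^{-g(y)}dy\leq2k\,e^{-\lambda^{-\alpha}g(k)}.
\]
Take logarithms in the two bounds on $I(k)$, use $\log(2k)=o(g(k))$, and let
$\lambda\downarrow1$.
\end{proof}

\begin{lemma}\label{Shift}
Let $G\in R_{\alpha}$ be non-decreasing, with $G(k)\geq\delta k$ for some
$\delta>0$ and all large $k$. If $\theta>-\delta$, then $h(k)=G(k)+\theta k$
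satisfies $G=O(h)$ and $h\in R_{\alpha}$.
\end{lemma}

\begin{proof}
Eventually $h\geq\min(1,1+\theta/\delta)\,G>0$, which is the first claim. The
numbers $a_{n}=G(2^{n})/2^{n}$ are eventually at least $\delta$, and
$a_{n+1}/a_{n}\to2^{\alpha-1}$. So either $\alpha=1$, or $\alpha>1$ and
$a_{n}\to\infty$, in which case $k=o(G(k))$ by monotonicity. In both cases, for
every $t>0$,
\[
h(tk)-t^{\alpha}h(k)=\big(G(tk)-t^{\alpha}G(k)\big)+\theta(t-t^{\alpha})k
\]
is $o(G(k))$ and hence $o(h(k))$.
\end{proof}

\section{Right-Wing Smile Asymptotics}

The identity
\[
\psi[x]=2\left(\sqrt{x+1}-\sqrt{x}\right)^{2}
=\frac{2}{\left(\sqrt{x+1}+\sqrt{x}\right)^{2}}
\]
shows that $\psi[x]$ decreases while $x\psi[x]$ increases to $1/2$. Hence
$\psi[x]/\psi[y]$ lies between $1$ and $y/x$, and for positive functions $x,y$
of $k$,
\begin{equation}\label{psi}
x\sim y\implies\psi[x]\sim\psi[y],\qquad\quad
x\to\infty\implies\psi[x]\sim\frac{1}{2x}.
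\end{equation}

\begin{proof}[Proof of Theorem \ref{Right}]
Put $G=-\log\bar F$. By (IR) and Markov's inequality,
$\bar F(k)=O(e^{-(1+\epsilon)k})$, so $G(k)\geq(1+\epsilon/2)k$ for large $k$.

(i)$\implies$(ii): Lemma \ref{Bingham} with $g=-\log f$ gives $G\sim-\log f$.

(ii)$\implies$(iii): By Fubini's theorem,
\[
c(k)=\mathbb{E}\int_{k}^{\infty}e^{x}1_{\{X>x\}}\,dx
=\int_{k}^{\infty}e^{-(G(x)-x)}dx=O(e^{-\epsilon k}).
\]
Lemma \ref{Shift} gives $G(k)-k\in R_{\alpha}$, and then Lemma \ref{Bingham}
gives $-\log c(k)\sim G(k)-k$.

(iii)$\implies$(iv): We have $c(k)>0$ by (iii) and $c(k)\to0$ by dominated
convergence, so Lemma \ref{Squeeze} below applies.

Now (iv$'$) follows from (iv) and (\ref{psi}). So does (iv$''$), because under
(i) we have $-\log f(k)-k=G(k)-k+o(G(k))$, and $G(k)=O(G(k)-k)$. The second
half of (\ref{psi}) turns these three formulae into (v).
\end{proof}

\begin{lemma}\label{Squeeze}
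Put $q(w)=\Phi^{-1}(w)^{2}/2$. If $k,\sigma>0$ and
$\gamma=c_{BS}(k,\sigma)<1/4$, then
\begin{equation}\label{bounds}
k\,\psi\left[\frac{q(\gamma)}{k}\right]\leq\sigma^{2}\leq
(k+1)\,\psi\left[\frac{q(2\gamma)}{k+1}\right].
\end{equation}
Consequently, if $\sigma=\sigma(k)>0$ is such that $\gamma\to0$ as
$k\to\infty$, then
\[
\sigma^{2}/k\sim\psi[-\log\gamma/k].
\]
\end{lemma}

\begin{proof}
Let $Y$ be normal with mean $-\sigma^{2}/2$ and variance $\sigma^{2}$. Since
$1-1/e>1/2$,
\[
\tfrac12\,e^{Y}1_{\{Y>k+1\}}\leq(e^{Y}-e^{k})^{+}\leq e^{Y}1_{\{Y>k\}}.
\]
The asset-or-nothing digital $e^{Y}1_{\{Y>m\}}$ has expectation
$\Phi(d_{1}(m,\sigma))$. This proves (\ref{squeeze}), that is,
\[
\Phi(d_{1}(k,\sigma))\geq\gamma,\qquad\Phi(d_{1}(k+1,\sigma))\leq2\gamma.
\]
For $m>0$ the function $s\mapsto\Phi(d_{1}(m,s))$ is strictly increasing on
$(0,\infty)$. It takes the value $w\in(0,1/2)$ when $m/s-s/2=\sqrt{2q(w)}$,
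that is, at
\[
s=\sqrt{2q(w)+2m}-\sqrt{2q(w)}=\sqrt{m\,\psi[q(w)/m]}.
\]
The choices $(m,w)=(k,\gamma)$ and $(k+1,2\gamma)$ give (\ref{bounds}).

Finally, $-\log\Phi(-z)\sim z^{2}/2$ as $z\to\infty$ (for instance by Lemma
\ref{Bingham}), so $q(\gamma)\sim-\log\gamma\sim q(2\gamma)$ as $\gamma\to0$.
By (\ref{psi}), both bounds in (\ref{bounds}) are asymptotic to
$k\,\psi[-\log\gamma/k]$.
\end{proof}

\begin{remark}\label{Free}
Lemma \ref{Squeeze} uses neither (IR) nor regular variation. So (iv), and (v)
for $u=c$, need only that $c$ is positive, a fact already noted in
\cite[Remark 5.6]{G}. Sublinearity needs no regular variation either. Indeed,
if $f$ or $\bar F$ decays faster than every exponential, then so does $c$, by
integration, and hence $V(k)^{2}/k\to0$. (Where $c$ vanishes, so does $V$.)
\end{remark}

\section{Left-Wing Smile Asymptotics}

The same three lemmas suffice.

\medskip
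\begin{proof}[Proof of Theorem \ref{Left}]
Put $G(k)=-\log F(-k)$. By (IL), $F(-k)=O(e^{-\epsilon k})$, so
$G(k)\geq\epsilon k/2$ for large $k$. Under (i), Lemma \ref{Bingham} gives
$G(k)\sim-\log f(-k)$, hence (ii). Under (ii), we apply Lemmas \ref{Shift} and
\ref{Bingham} to
\[
p(-k)=\int_{k}^{\infty}e^{-(G(x)+x)}dx\leq e^{-k}F(-k)
\]
and obtain $-\log p(-k)\sim G(k)+k\in R_{\alpha}$, hence (iii). Put-call parity
and $\Phi(-z)=1-\Phi(z)$ give
\[
e^{k}p(-k)=e^{k}\big(c_{BS}(-k,V(-k))-1\big)+1=c_{BS}(k,V(-k)).
\]
Under (iii) this quantity is positive, and it is at most $F(-k)\to0$. So Lemma
\ref{Squeeze} yields (iv). Under (ii) we also have
$-k-\log p(-k)=G(k)+o(G(k)+k)\sim G(k)$. Thus (iv$'$), (iv$''$) and (v) follow
from (iv) and (\ref{psi}).
\end{proof}

\section{Examples}

We prescribe only the far right tail, the remaining mass being placed so that
$\mathbb{E}[e^{X}]=1$.

\subsection{Sanity Check: An Exponential Tail}

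Let $\bar F(k)=e^{-(1+r)k}$ for large $k$, with $r>0$. Then $c(k)=e^{-rk}/r$,
and both bounds in (\ref{bounds}) are asymptotic to $\psi[r]\,k$. This is the
slope that the moment formula assigns to the critical moment $1+r$.

\subsection{A Staircase Tail}\label{Stairs}

Let $\bar F(k)=\exp(-2^{\lfloor k\rfloor})$ for large $k$, so that (IR) holds
and (ii) fails. Lemma \ref{Squeeze} still applies. Along the integers,
$-\log c(n)\sim2^{n}$ and so $V(n)^{2}\sim n^{2}/2^{n+1}$. On the other hand,
(v) with $u=\bar F$ is false, since $V$ is continuous while $\log\bar F$ doubles
at each large integer. The density $f(k)=\exp(-2^{\lfloor k\rfloor})$ likewise
violates (v) with $u=f$. So hypotheses (i) and (ii) cannot simply be dropped
from (v).

\section{Discussion}\label{Disc}

The route from density to tail to price, by two applications of Bingham's
lemma, is that of Benaim and Friz, and Lemma \ref{Shift} is a version of a step
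in their proof. In Lemma \ref{Bingham}, the comparison of $A_y$ with $B_k$ is a
one-sided form of the classical overlap argument for the uniform convergence
theorem \cite[Section 1.2]{BGT}. Together with the inequality
$I(2k)\leq I(k)/2$, it removes the need for that theorem, for Karamata's
representation and for Potter's bounds. Passing between the wings by put-call
symmetry is standard \cite{Lee,G,T}.

Closest to Lemma \ref{Squeeze} is Tehranchi's \cite[Proposition 4.9]{T}. The
lower bound in (\ref{bounds}) is his. The idea of exercising the call only
above a different threshold also appears there, in the proof of
\cite[Theorem 3.1]{T}, which he credits to De Smet. It leads him to the upper
bound
\[
\sigma\leq\Phi^{-1}(2\gamma)-\Phi^{-1}(e^{-k}\gamma);
\]
see \cite{CHS} for further bounds of this form. Write $L=-\log\gamma$. When
$L/k\to\infty$ the two quantiles agree to leading order. One then expands
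$\Phi^{-1}$ with a remainder, obtains an additive error $O(L^{-1/2}\log L)$,
and must still compare it with $\sigma$, which calls for the growth estimate
$\log L=o(k)$. The upper bound in (\ref{bounds}), which we have not seen
elsewhere, makes all of these steps unnecessary. It has the same form as the
lower bound, comes from the same quadratic equation, and needs only
$-\log\Phi(-z)\sim z^{2}/2$.

Our argument is aimed at the leading order, which is all that Theorems
\ref{Right} and \ref{Left} assert. Error terms and higher-order expansions are
given by Gulisashvili \cite{G} and by Gao and Lee \cite{GL}. Caravenna and
Corbetta \cite{CC} extend the tail-wing formulae to varying maturities and
dispense with (IL).

\begin{thebibliography}{9}

\bibitem{BF} S. Benaim and P. Friz, Regular variation and smile asymptotics,
\emph{Math. Finance} 19 (2009), 1--12; arXiv:math/0603146.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
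Variation}, Cambridge University Press, 1987.

\bibitem{CC} F. Caravenna and J. Corbetta, General smile asymptotics with
bounded maturity, \emph{SIAM J. Financial Math.} 7 (2016), 720--759;
arXiv:1411.1624.

\bibitem{CHS} J. Choi, J. Huh and N. Su, Tighter `uniform bounds for
Black--Scholes implied volatility' and the applications to root-finding,
arXiv:2302.08758.

\bibitem{GL} K. Gao and R. Lee, Asymptotics of implied volatility to arbitrary
order, \emph{Finance Stoch.} 18 (2014), 349--392.

\bibitem{G} A. Gulisashvili, Asymptotic formulas with error estimates for call
pricing functions and the implied volatility at extreme strikes, \emph{SIAM J.
Financial Math.} 1 (2010), 609--641. Numbering as in arXiv:0906.0394.

\bibitem{Lee} R. Lee, The moment formula for implied volatility at extreme
strikes, \emph{Math. Finance} 14 (2004), 469--480.

\bibitem{T} M. R. Tehranchi, Uniform bounds for Black--Scholes implied
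volatility, \emph{SIAM J. Financial Math.} 7 (2016), 893--916;
arXiv:1512.06812.

\end{thebibliography}

\end{document}
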